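\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\tP}{\widetilde P}

\begin{document}

\title{The sharp decay threshold for the wave and Klein-Gordon system under null condition in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast small initial data must decay for the coupled wave and Klein-Gordon equations with mixed quadratic null forms in $\RR^{2+1}$. If sufficiently regular data are small with respect to the weight $\la x\ra^\sigma$ for some $\sigma>1/2$, then the solution is global and scatters, and its wave component decays at the optimal rate $t^{-1/2}$. The earlier results for this system use weights of degree up to $16$. The exponent $1/2$ is sharp: if $\sigma<1/2$ and the Klein-Gordon equation contains a null form $Q_{\alpha\beta}$, then there are arbitrarily small smooth data whose solution is unbounded in a fixed Sobolev space.
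\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model of interest}

This paper concerns the system
\begin{equation}\label{eq:model}
-\Box u=\NN_1(u,v),\qquad -\Box v+v=\NN_2(u,v),\qquad
\NN_i=c_iQ_0+P_i^{\alpha\beta}Q_{\alpha\beta},
\end{equation}
in $\RR^{2+1}$. Here $\Box=-\del_t^2+\Delta$, the coefficients $c_i,P_i^{\alpha\beta}$ are real constants, and
$$
Q_0(u,v)=\del_\alpha u\,\del^\alpha v,\qquad
Q_{\alpha\beta}(u,v)=\del_\alpha u\,\del_\beta v-\del_\beta u\,\del_\alpha v .
$$
The data are
\begin{equation}\label{eq:data}
(u,\del_tu,v,\del_tv)(0,\cdot)=(u_0,u_1,v_0,v_1).
\end{equation}
We ask for the least spatial decay of the data under which small solutions behave like free ones.

Greek indices range over $\{0,1,2\}$, the indices $a,b$ range over $\{1,2\}$, and repeated indices are summed. We write $\la s\ra=(1+|s|^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2(\RR^2)}$, and
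$$
\|f\|_{H^{k,\sigma}}=\sum_{|I|\le k}\|\la x\ra^\sigma\nabla^If\|,
\qquad W=(\del u,\del v,v),
$$
where $\nabla=(\del_1,\del_2)$ and $\del=(\del_t,\nabla)$. Constants implicit in $\lesssim$ may depend on the coefficients of the system and on fixed exponents.

\paragraph{Brief history}

In $\RR^{3+1}$, the small data theory goes back to Klainerman \cite{K86} and Christodoulou \cite{Chr} for wave equations with null forms, and to Klainerman \cite{K85} and Shatah \cite{Sh} for Klein-Gordon equations. Coupled systems were treated by Georgiev \cite{Geo} and Katayama \cite{Kat}, among others.

In $\RR^{2+1}$, Alinhac \cite{Al} introduced the ghost weight method for wave equations, and Ma studied coupled systems with compactly supported data, see for instance \cite{Ma}. Dong \cite{Dong} proved global existence for \eqref{eq:model} with $c_1=c_2=0$ and without a support condition. His data have $N\ge14$ derivatives and carry weights of degree up to $N+2$. Dong, Ma and Yuan \cite{DMY} added the form $Q_0$ and obtained the optimal decay rate for $u$, under weights of the same degree. To our knowledge theirs is the strongest existing result on \eqref{eq:model}. For other two-dimensional couplings we refer to Stingo \cite{St}, who treats a quasilinear model with weights of low degree, and to Cheng \cite{Cheng} and Zhang \cite{Zhang}. A one-dimensional version of \eqref{eq:model} with compactly supported data was recently solved by Zhao \cite{Zhao}.

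\paragraph{Major difficulties and key ideas}

The proofs in \cite{Dong,DMY} obtain pointwise decay from many Lorentz vector fields, and each of these costs one power of $|x|$ on the data. We have little more than half of one power. In particular $v$ need not decay like $t^{-1}$, and even the energy of a single vector field applied to the solution may be infinite.

First, we replace pointwise bounds by the bilinear estimate
\begin{equation}\label{eq:intro}
\|Q(\phi,\psi)\|_{L^2([T,2T]\times\RR^2)}\lesssim T^{-1/2}
\end{equation}
for a free wave $\phi$ and a free Klein-Gordon solution $\psi$. It holds when one of the two factors, no matter which, has data in $H^{3,\nu}$ with $\nu>1/2$, while the other merely has finite energy. When the localised factor is the wave, we write it as a superposition of point sources and use a different ghost weight for each source. The exponent $1/2$ appears because $\la y\ra^{-2\nu}$ has uniformly bounded integrals over circles exactly when $\nu>1/2$. When the localised factor is the Klein-Gordon solution, we use that its density $|\psi|^2$ has very low frequency at late times.

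Second, the weights have to be propagated. We commute with only one vector field, and only inside backward light cones of height $R$, where the data cost $R^{1-\sigma}$. By \eqref{eq:intro} this estimate closes with an arbitrarily small loss. It shows that the nonlinearities have size nearly $R^{-\sigma}$ in $L^1_tL^2_x$ on the region $t+|x|\sim R$, and this is enough when $\sigma>1/2$.

Third, for the sharpness we use the exact solution $u=\gamma x_2h(t-x_1)$, $v=0$. A Klein-Gordon packet travelling along with it is amplified by a factor $e^{c\gamma t}$. Up to time $T$ the packet only sees the region $|x_2|\lesssim\sqrt T$, where the data have weighted norm $\gamma T^{3/4+\sigma/2}$. If $\sigma<1/2$, this can be small while $\gamma T$ is large.

Several ingredients come from earlier work. The use of spacetime $L^2$ null form estimates in the energy inequality is due to Klainerman and Machedon \cite{KM}. For the derivation of such estimates from energy fluxes, see Klainerman, Rodnianski and Tao \cite{KRT}. The ghost weight for Klein-Gordon equations and the conformal control of the scaling field on $u$ were used in \cite{Dong}. Amplification of high frequencies along a travelling wave, in spite of the null condition, was shown at the linear level by Anderson and Zbarsky \cite{AZ} for systems of wave equations.

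\paragraph{Main theorems}

\begin{theorem}[Global existence and scattering for $\sigma>1/2$]\label{thm:main}
Let $1/2<\sigma<1$, and let $N>6\sigma/(2\sigma-1)$ be an integer. Fix $\nu$ with $1/2<\nu<\sigma(1-3/N)$, and fix $\delta>0$. There is $\eps_0>0$ such that, if
\begin{equation}\label{eq:small}
\|W(0)\|_{H^N}+\|W(0)\|_{H^{1,\sigma}}+\|\la x\ra^{\sigma-1}u_0\|\le\eps\le\eps_0,
\end{equation}
then \eqref{eq:model}--\eqref{eq:data} has a unique global solution with $W\in C([0,\infty);H^N)$. It satisfies
\begin{gather}
\|W(t)\|_{H^{N-1}}\lesssim\eps,\qquad \|W(t)\|_{H^N}\lesssim\eps\la t\ra^\delta,\label{eq:energy}\\
|u|+|\del u|\lesssim\eps\la t\ra^{-1/2},\qquad |v|+|\del v|\lesssim\eps\la t\ra^{-\nu}.\label{eq:decay}
\end{gather}
Moreover, there are solutions of $\Box u^+=0$ and $-\Box v^++v^+=0$ such that $W^+=(\del u^+,\del v^+,v^+)$ satisfies
\begin{equation}\label{eq:scatter}
\lim_{t\to\infty}\|(W-W^+)(t)\|_{H^{N-1}}=0,\qquad
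\|(W-W^+)(t)\|\lesssim\eps^2\la t\ra^{-\sigma+\delta}.
\end{equation}
\end{theorem}

\begin{theorem}[Instability for $\sigma<1/2$]\label{thm:sharp}
Suppose that the matrix $(P_2^{\alpha\beta})$ is not symmetric, that is, $P_2^{\alpha\beta}Q_{\alpha\beta}\not\equiv0$. Let $0\le\sigma<1/2$, let $N\ge3$ be any integer, and let $\eps>0$. There are smooth data with
$$
\|(u_0,v_0)\|_{H^{N+1,\sigma}}+\|(u_1,v_1)\|_{H^{N,\sigma}}\le\eps
$$
whose maximal solution, defined on $[0,T_*)$ with $T_*\le\infty$, satisfies
$$
\sup_{0\le t<T_*}\|W(t)\|_{H^3}=\infty .
$$
\end{theorem}

One may take $N=7$ in Theorem \ref{thm:main} when $\sigma>7/8$. The theorem therefore covers all the data of \cite{Dong,DMY}, with half the number of derivatives and with no $L^1$ condition. For example, the data $\eps\la x\ra^{-p}\sin x_1$ are now admissible for every $p>3/2$, whereas those papers need $p>17$.

The rate for $u$ in \eqref{eq:decay} is that of free waves. For the data of \cite{Dong,DMY}, those papers also give the rate $t^{-1}$ for $v$ and decay of $\del u$ away from the light cone. Under \eqref{eq:small}, no uniform rate better than $t^{-\sigma}$ is possible for $v$: take $u=0$ and a free solution $v$ that focuses at time $t$.

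Theorem \ref{thm:sharp} shows that no amount of regularity compensates for a weight below $1/2$. In particular, small data scattering fails in the unweighted Sobolev spaces. We do not treat the endpoint $\sigma=1/2$, nor the optimal exponent when $P_2$ is symmetric. We also do not decide whether $N$ must grow as $\sigma\to1/2$, or whether $T_*$ is finite in Theorem \ref{thm:sharp}.

\paragraph{Organisation}

Section \ref{sec:pre} fixes the notation and collects the linear tools. Section \ref{sec:bilinear} contains the bilinear estimates. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:proof} and \ref{sec:sharp} respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}

For $m\in\{0,1\}$ put $\Box_m=-\Box+m$ and $D_m\phi=(\del\phi,m\phi)$. A solution of $\Box_m\phi=0$ is called \emph{free}. We use the vector fields
$$
L_a=x_a\del_t+t\del_a,\qquad \Omega_{ab}=x_a\del_b-x_b\del_a,\qquad S=t\del_t+x_a\del_a .
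$$
The letter $\Gamma$ denotes any of $\del_\alpha,L_a,\Omega_{12}$. These commute with $\Box_m$, and $|\Gamma\phi|$ stands for the sum over all of them. The good derivatives for the light cones centred at $y\in\RR^2$ are
$$
G^y_a=\del_a+\frac{x_a-y_a}{|x-y|}\,\del_t .
$$
We collect all the null forms $Q_0,Q_{\alpha\beta}$ in one vector $\QQ$.

Let $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\ge1$. The norms of $L^2(I_j)$ and $L^1L^2(I_j)$ are the $L^2_{t,x}$ and $L^1_tL^2_x$ norms on $I_j\times\RR^2$. For functions defined on $[0,T]$, the interval $I_j$ is understood to be intersected with $[0,T]$. Note that
\begin{equation}\label{eq:holder}
\|f\|_{L^1L^2(I_j)}\le2^{j/2}\|f\|_{L^2(I_j)}.
\end{equation}

Fix $\varphi\in C_c^\infty(1/2,2)$ with $\sum_{\mu\in2^{\mathbb Z}}\varphi(s/\mu)=1$ for $s>0$. For dyadic $\mu$ and $R$ we set
$$
P_\mu=\varphi\Big(\frac{|\nabla|}{\mu}\Big)\ \ (\mu>0),\qquad
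\tP_\mu=\varphi\Big(\frac{\la\nabla\ra}{\mu}\Big)\ \ (\mu\ge1),\qquad
\varphi_R=\varphi\Big(\frac{t+\la x\ra}{R}\Big)\ \ (R\ge1).
$$
Until the end of Section \ref{sec:proof}, the exponent $\nu\in(1/2,1)$ is fixed.

We use the standard local theory of semilinear wave equations, see \cite{Hor,Sogge}. If $W(0)\in H^k$ with $k\ge2$, there is a unique maximal solution with $W\in C([0,T_*);H^k)$. It obeys finite speed of propagation and is smooth if the data are smooth. If $T_*<\infty$, then $\|W(t)\|_{H^2}$ is unbounded.

\subsection{Estimates for commutators and null forms}

\begin{lemma}
For $t\ge0$, $y\in\RR^2$ and suitable constant matrices $C_\Gamma$,
\begin{align}
\Gamma\QQ(\phi,\psi)&=\QQ(\Gamma\phi,\psi)+\QQ(\phi,\Gamma\psi)+C_\Gamma\QQ(\phi,\psi),\label{eq:comm}\\
|\QQ(\phi,\psi)|&\lesssim|G^y\phi||\del\psi|+|\del\phi||G^y\psi|,\label{eq:nullG}\\
\la t+|x|\ra|G^0\phi|&\lesssim|\Gamma\phi|+|S\phi|,\label{eq:good}\\
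\la t+|x|\ra|\QQ(\phi,\psi)|&\lesssim|\del\phi||\Gamma\psi|+(|\Gamma\phi|+|S\phi|)|\del\psi|.\label{eq:nullV}
\end{align}
\end{lemma}

\begin{proof}
These are classical, see \cite{Sogge} and \cite[Sections 2 and 3]{Dong}. The $Q_0$ part of \eqref{eq:nullV}, in which $S$ does not fall on $\psi$, follows from
$$
tQ_0=\del_a\phi\,L_a\psi-S\phi\,\del_t\psi,\qquad
x_aQ_0=S\phi\,\del_a\psi-\del_t\phi\,L_a\psi+\del_b\phi\,\Omega_{ab}\psi.\qedhere
$$
\end{proof}

\subsection{Energy estimates for wave and Klein-Gordon equations}

\begin{lemma}\label{lem:ghost}
Let $\Box_m\psi=0$. Uniformly in $y\in\RR^2$ and $\mu>0$,
\begin{equation}\label{eq:ghost}
\int_0^\infty\!\!\int_{\RR^2}\frac{|G^y\psi|^2+m\psi^2}{\la\mu(t-|x-y|)\ra^2}\,dx\,dt\lesssim\mu^{-1}\|D_m\psi(0)\|^2.
\end{equation}
Also, for $s\ge0$,
\begin{equation}\label{eq:back}
\|(1+|x|)^\nu D_m\psi(0)\|\le\|(1+s+|x|)^\nu D_m\psi(s)\|.
\end{equation}
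\end{lemma}

\begin{proof}
The density $e=|D_m\psi|^2$ satisfies $\del_te=2\del_a(\del_t\psi\,\del_a\psi)$. Hence
$$
\frac d{dt}\int q(|x-y|-t)\,e\,dx=-\int q'(|x-y|-t)\big(|G^y\psi|^2+m\psi^2\big)\,dx .
$$
The choice $q(s)=\arctan(\mu s)$ gives \eqref{eq:ghost}. In the same way, $\int q(t+|x|)e\,dx$ is nondecreasing in $t$ whenever $q$ is bounded and nondecreasing. Truncations of $q(s)=(1+s)^{2\nu}$ give \eqref{eq:back}.
\end{proof}

For a function $\phi$ on $[0,T]\times\RR^2$ define
\begin{align*}
\|\phi\|_{E_m^k(T)}&=\|D_m\phi(0)\|_{H^k}+\int_0^T\|\Box_m\phi\|_{H^k}\,dt,\\
\|\phi\|_{Z_m(T)}&=\|D_m\phi(0)\|_{H^{3,\nu}}+\sum_{|I|\le3}\int_0^T\|\la t+|x|\ra^\nu\nabla^I\Box_m\phi\|\,dt .
\end{align*}
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\phi(t)=\phi^{\rm in}(t)+\int_0^t\phi^s(t)\,ds .
\end{equation}
Here $\phi^{\rm in}$ is the free solution with the same initial data as $\phi$, and $\phi^s$ is the free solution with data $(0,\Box_m\phi(s))$ at time $s$. Since $\phi^t(t)=0$, first order derivatives may be taken under the integral sign. Energy conservation and \eqref{eq:back} give
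\begin{equation}\label{eq:transfer}
\begin{aligned}
\|D_m\phi^{\rm in}(0)\|_{H^k}+\int_0^T\|D_m\phi^s(0)\|_{H^k}\,ds&\lesssim\|\phi\|_{E_m^k(T)},\\
\|D_m\phi^{\rm in}(0)\|_{H^{3,\nu}}+\int_0^T\|D_m\phi^s(0)\|_{H^{3,\nu}}\,ds&\lesssim\|\phi\|_{Z_m(T)} .
\end{aligned}
\end{equation}

Finally we record a discrete Gronwall inequality.

\begin{lemma}\label{lem:gronwall}
Let $\delta>0$, and let $a_0,\dots,a_J$ be nonnegative numbers with
$$
a_j\le\kappa\Big(2^{j\delta/2}A+\sum_{k\le j}2^{(j-k)\delta/2}a_k\Big).
$$
If $\kappa$ is small in terms of $\delta$ only, then $a_j\le2\kappa A\,2^{j\delta}$.
\end{lemma}

\begin{proof}
The number $M=\max_j2^{-j\delta}a_j$ satisfies $M\le\kappa A+\kappa(1-2^{-\delta/2})^{-1}M$.
\end{proof}

\section{Bilinear estimates for wave and Klein-Gordon equations}\label{sec:bilinear}

\subsection{Estimates with a localised wave factor}

\begin{proposition}\label{prop:wave}
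Let $\Box_0\phi=0$ and $\Box_1\psi=0$. For all $j\ge0$,
\begin{equation}\label{eq:W}
\|\QQ(\phi,\psi)\|_{L^2(I_j)}+\|\psi\,\del\phi\|_{L^2(I_j)}
\lesssim2^{-j/2}\|\del\phi(0)\|_{H^{3,\nu}}\|D_1\psi(0)\| .
\end{equation}
If in addition $\la x\ra^{-1/2}\phi(0)\in L^2$, then for $t\ge0$
\begin{equation}\label{eq:Wpt}
|\phi|+|\del\phi|\lesssim\la t\ra^{-1/2}\|\del\phi(0)\|_{H^{3,\nu}} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel.} For $\mu\in2^{\mathbb Z}$, the function $P_\mu\phi$ is a finite sum of terms
$$
\phi_\mu(t,x)=\int K_\mu(t,x-y)f_\mu(y)\,dy,\qquad K_\mu(t,x)=\mu K(\mu t,\mu x),
$$
where $f_\mu=P_\mu f$, $f$ is a component of $\del\phi(0)$, and
$$
K(t,x)=\int e^{i(x\cdot\xi\pm t|\xi|)}p(\xi)\,d\xi
$$
with $p\in C_c^\infty(\RR^2\setminus\{0\})$ independent of $\mu$. Stationary phase in the angular variable, followed by integration by parts in $|\xi|$, gives the standard bound
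$$
|K|\lesssim\la x\ra^{-1/2}\la t-|x|\ra^{-3}\lesssim\la t\ra^{-1/2}\la t-|x|\ra^{-2},\qquad t\ge0 .
$$
The functions $\Gamma K$ and $SK$ have the same form as $K$, with other amplitudes $p$. By \eqref{eq:good}, $G^0K$ therefore obeys the same bound with an extra factor $\la t\ra^{-1}$. Put $w_y(t,x)=\la\mu(t-|x-y|)\ra^{-2}$. After rescaling, and with $K_\mu$ evaluated at $(t,x-y)$, we have
\begin{equation}\label{eq:kernel}
\mu|K_\mu|+|\del K_\mu|\lesssim\mu^2\la\mu t\ra^{-1/2}w_y,\qquad
|G^yK_\mu|\lesssim\mu^2\la\mu t\ra^{-3/2}w_y .
\end{equation}

\emph{Step 2: two weighted bounds.} Any circle meets a disc of radius $R$ in a set of length at most $2\pi R$. As $2\nu>1$, the integrals of $\la y\ra^{-2\nu}$ over all circles are thus uniformly bounded. Using polar coordinates centred at $x$ and rescaling, we get
\begin{equation}\label{eq:circle}
\int w_y(t,x)\la\mu y\ra^{-2\nu}\,dy\lesssim\mu^{-2}.
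\end{equation}
Next we claim that
\begin{equation}\label{eq:fmu}
\|\la\mu y\ra^\nu f_\mu\|\lesssim\min(\mu^\nu,\mu^{\nu-3})\|f\|_{H^{3,\nu}} .
\end{equation}
For $\mu\ge1$, use $\la\mu y\ra\le\mu\la y\ra$ and $\|\la y\ra^\nu P_\mu f\|\lesssim\mu^{-3}\|f\|_{H^{3,\nu}}$. For $\mu<1$, split $f$ at $|y|=1/\mu$. The operator $P_\mu$ is uniformly bounded with respect to the weight $\la\mu y\ra^\nu$, so the outer part contributes at most $C\mu^\nu\||y|^\nu f\|$. By Young's inequality and $\nu<1$, the inner part contributes at most
$$
C\mu\|f\|_{L^1(|y|\le1/\mu)}\lesssim\mu^\nu\|\la y\ra^\nu f\|.
$$

\emph{Step 3: the bilinear estimate.} For $j=0$, \eqref{eq:W} follows from the Sobolev embedding, so let $j\ge1$. For each $y$, apply \eqref{eq:nullG} with centre $y$ to the pair $K_\mu(t,x-y)$, $\psi(t,x)$. By \eqref{eq:kernel},
$$
|\QQ(\phi_\mu,\psi)|+|\psi\,\del\phi_\mu|
\lesssim\mu^2\int w_y\Big(\frac{|G^y\psi|+|\psi|}{\la\mu t\ra^{1/2}}+\frac{|\del\psi|}{\la\mu t\ra^{3/2}}\Big)|f_\mu(y)|\,dy .
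$$
By the Cauchy--Schwarz inequality and \eqref{eq:circle}, the square of the right side is at most a constant times
$$
\mu^2\int w_y\Big(\frac{|G^y\psi|^2+\psi^2}{\la\mu t\ra}+\frac{|\del\psi|^2}{\la\mu t\ra^{3}}\Big)\la\mu y\ra^{2\nu}|f_\mu(y)|^2\,dy .
$$
Integrate over $I_j\times\RR^2$ with $y$ fixed. For the first term use \eqref{eq:ghost}, and for the second use $w_y\le1$ and energy conservation. The result is bounded by a constant times
$$
\Big(\frac{\mu}{\la2^j\mu\ra}+\frac{2^j\mu^2}{\la2^j\mu\ra^3}\Big)\|\la\mu y\ra^\nu f_\mu\|^2\|D_1\psi(0)\|^2
\lesssim2^{-j}\|\la\mu y\ra^\nu f_\mu\|^2\|D_1\psi(0)\|^2 .
$$
Taking square roots and summing in $\mu$ with \eqref{eq:fmu} proves \eqref{eq:W}.

\emph{Step 4: pointwise decay.} By \eqref{eq:kernel} and \eqref{eq:circle},
$$
|\phi_\mu|+|\del\phi_\mu|\lesssim(1+\mu)\la\mu t\ra^{-1/2}\|\la\mu y\ra^\nu f_\mu\| .
$$
Since $\nu>1/2$, the bound \eqref{eq:fmu} shows that $\sum_\mu P_\mu\phi$ converges uniformly and satisfies \eqref{eq:Wpt}. This sum tends to zero at spatial infinity and has the same first derivatives as $\phi$. So it differs from $\phi$ by a constant, and the constant is zero because $\la x\ra^{-1/2}\phi(0)\in L^2$.
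\end{proof}

\subsection{Estimates with a localised Klein-Gordon factor}

The next estimate needs no null structure.

\begin{lemma}\label{lem:density}
Let $\mu,R,T\ge1$, and let $\widehat g$ be supported in $\{\la\zeta\ra\le2\mu\}$. Then $U=e^{\pm it|\nabla|}f$ and $V=e^{it\la\nabla\ra}g$ satisfy
$$
\int_T^{2T}\!\!\int_{\RR^2}|U|^2|V|^2\,dx\,dt\lesssim\mu^5\,\frac RT\,\|f\|^2\,\|\la x/R\ra^2g\|^2 .
$$
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(0,\infty)$ with $\chi\ge\mathbf 1_{[1,2]}$, and let $\mathcal I=\iint\chi(t/T)|U|^2|V|^2\,dx\,dt$. By Plancherel's theorem, up to a constant factor,
$$
\mathcal I=\iiint\chi(t/T)\,\overline{\widehat f(\xi+\eta)}\,\widehat f(\xi)\,e^{\mp it(|\xi+\eta|-|\xi|)}B(t,\eta)\,d\xi\,d\eta\,dt,
$$
where
$$
B(t,\eta)=\int\widehat g(\zeta+\eta)\,\overline{\widehat g(\zeta)}\,e^{it\omega}\,d\zeta,\qquad \omega=\la\zeta+\eta\ra-\la\zeta\ra .
$$
Set $A=\sum_{|I|\le2}R^{-|I|}|\nabla^I\widehat g|$, so that $\|A\|\lesssim\|\la x/R\ra^2g\|$. Set also $r_0=\mu^3R/T$.

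Let a prime denote the $\zeta$-derivative in the direction of $\eta$, and let $\zeta_\perp$ be the component of $\zeta$ orthogonal to $\eta$. For $\Lambda=\la\zeta\ra$ one computes
$$
\Lambda''=(1+|\zeta_\perp|^2)\la\zeta\ra^{-3},\qquad |\Lambda'''|+|\Lambda''''|\lesssim\Lambda'' .
$$
Since $\omega'=|\eta|\int_0^1\Lambda''(\zeta+s\eta)\,ds$, on the support of the integrand we have
$$
\omega'\gtrsim|\eta|\mu^{-3},\qquad|\omega''|+|\omega'''|\lesssim\omega' .
$$
For $|\eta|>r_0$, two integrations by parts in $\zeta$ therefore give
$$
B(t,\eta)=(T/t)^2\int\mathbf b(\zeta,\eta)e^{it\omega}\,d\zeta,\qquad
|\mathbf b|\lesssim(r_0/|\eta|)^2A(\zeta)A(\zeta+\eta),
$$
with $\mathbf b$ independent of $t$. For $|\eta|\le r_0$ we leave $B$ unchanged. Carrying out the $t$ integration, we obtain
$$
\mathcal I\lesssim\iiint\min\Big(1,\frac{r_0^2}{|\eta|^2}\Big)\frac{T}{\la T\Phi\ra^2}\,|\widehat f(\xi)|A(\zeta)\,|\widehat f(\xi+\eta)|A(\zeta+\eta)\,d\xi\,d\zeta\,d\eta,
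$$
where $\Phi=\omega\mp(|\xi+\eta|-|\xi|)$. The substitution $(\xi,\zeta,\eta)\mapsto(\xi+\eta,\zeta+\eta,-\eta)$ only changes the sign of $\Phi$. Hence Schur's test yields
\begin{equation}\label{eq:schur}
\mathcal I\lesssim\|f\|^2\|A\|^2\sup_{\xi,\zeta}\int_{\la\zeta+\eta\ra\le2\mu}\min\Big(1,\frac{r_0^2}{|\eta|^2}\Big)\frac{T\,d\eta}{\la T\Phi\ra^2}.
\end{equation}

Fix $\xi,\zeta$ and $r>0$, and consider the convex set $\Sigma_r=\{\eta:|\eta|\le r,\ \la\zeta+\eta\ra\le2\mu\}$. Use polar coordinates centred at $-\xi$, with radius $\rho=|\xi+\eta|$. On $\Sigma_r$ the derivative $\del_\rho\Phi$ has a fixed sign, and
$$
|\del_\rho\Phi|\ge1-\frac{|\zeta+\eta|}{\la\zeta+\eta\ra}\gtrsim\mu^{-2}.
$$
Each ray meets $\Sigma_r$ in an interval, on which $\int T\la T\Phi\ra^{-2}d\rho\lesssim\mu^2$. The directions of the rays that meet $\Sigma_r$ have measure $O(r/(r+|\xi|))$, and $\rho\le r+|\xi|$ on $\Sigma_r$. It follows that
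$$
\int_{\Sigma_r}T\la T\Phi\ra^{-2}\,d\eta\lesssim r\mu^2 .
$$
Summing over $r=2^kr_0$, $k\ge0$, we bound the supremum in \eqref{eq:schur} by $Cr_0\mu^2=C\mu^5R/T$.
\end{proof}

\begin{proposition}\label{prop:KG}
Let $\Box_1\psi=0$ and $f\in L^2$. For $j\ge0$ and $t\ge0$,
\begin{align}
\|(e^{\pm it|\nabla|}f)\,D_1\psi\|_{L^2(I_j)}&\lesssim2^{-j/2}\|f\|\,\|D_1\psi(0)\|_{H^{3,\nu}},\label{eq:K}\\
|D_1\psi(t,x)|&\lesssim\la t\ra^{-\nu}\|D_1\psi(0)\|_{H^{3,\nu}} .\label{eq:Kpt}
\end{align}
\end{proposition}

\begin{proof}
Each component of $D_1\psi$ is a finite sum of terms $e^{\pm it\la\nabla\ra}p(\nabla)g$, where $g$ is a component of $D_1\psi(0)$ and $p$ is a smooth symbol of order zero. By complex conjugation it is enough to treat the sign $+$. Decompose
$$
p(\nabla)g=\sum_{\mu,R\ge1}g_{\mu,R},\qquad g_{\mu,R}=\tP_\mu p(\nabla)\big(\varphi_R(0,\cdot)g\big).
$$
The kernel of $\tP_\mu p(\nabla)$ decays rapidly at the scale $1/\mu\le R$, and for large $\mu$ we may factor out three derivatives. Thus
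$$
\|\la x/R\ra^2g_{\mu,R}\|\lesssim\mu^{-3}R^{-\nu}\|g\|_{H^{3,\nu}} .
$$
For $j\ge1$, \eqref{eq:K} now follows from Lemma \ref{lem:density}, because $\sum\mu^{5/2-3}R^{1/2-\nu}<\infty$. For $j=0$ it follows from the Sobolev embedding.

Next, Bernstein's inequality and the standard dispersive estimate $\|e^{it\la\nabla\ra}\tP_\mu\|_{L^1\to L^\infty}\lesssim\mu^2\la t\ra^{-1}$ give
$$
\|e^{it\la\nabla\ra}g_{\mu,R}\|_{L^\infty}\lesssim\mu^2\min(1,R/\la t\ra)\,\|\la x/R\ra^2g_{\mu,R}\| .
$$
Summing in $\mu$ and $R$, with $0<\nu<1$, proves \eqref{eq:Kpt}.
\end{proof}

\subsection{Estimates for inhomogeneous equations}

In this subsection $\phi$ and $\psi$ are functions on $[0,T]\times\RR^2$. We omit $T$ from the norms, and all constants are independent of $T$.

\begin{proposition}\label{prop:inhom}
For $j\ge0$ and any integer $N\ge1$,
\begin{align}
\|\QQ(\phi,\psi)\|_{L^2(I_j)}+\|\psi\,\del\phi\|_{L^2(I_j)}&\lesssim2^{-j/2}\|\phi\|_{Z_0}\|\psi\|_{E_1^0},\label{eq:A}\\
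\|\QQ(\phi,\psi)\|_{L^2(I_j)}&\lesssim2^{-j/2}\|\phi\|_{E_0^0}\|\psi\|_{Z_1},\label{eq:B}\\
\|\QQ(\phi,\psi)\|_{L^1(I_j;H^N)}&\lesssim\|\phi\|_{Z_0}\|\psi\|_{E_1^N}+\|\phi\|_{E_0^N}\|\psi\|_{Z_1}.\label{eq:C}
\end{align}
Also, \eqref{eq:K} and \eqref{eq:Kpt} remain true with $\|\psi\|_{Z_1}$ in place of $\|D_1\psi(0)\|_{H^{3,\nu}}$.
\end{proposition}

\begin{proof}
Insert \eqref{eq:duhamel} for each factor, and use Minkowski's inequality and \eqref{eq:transfer}. Then \eqref{eq:A} follows from \eqref{eq:W}, and the last assertion follows from Proposition \ref{prop:KG}. So does \eqref{eq:B}, since the gradient of a free wave is a sum of terms $e^{\pm it|\nabla|}f$ with $\|f\|$ controlled by the energy norm.

For \eqref{eq:C}, write $\QQ(\phi,\psi)=\sum_{\mu\ge1}F_\mu$ with
$$
F_\mu=\QQ(\tP_{\le\mu}\phi,\tP_\mu\psi)+\QQ(\tP_\mu\phi,\tP_{<\mu}\psi).
$$
The spatial Fourier transform of $F_\mu$ is supported in $|\xi|\le4\mu$. As $N>0$, this implies $\|\sum F_\mu\|_{H^N}^2\lesssim\sum\mu^{2N}\|F_\mu\|^2$. The operators $\tP_{\le\mu}$ are uniformly bounded on $Z_m$, by the decay of their kernels. So \eqref{eq:A} and \eqref{eq:B} give
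$$
\|F_\mu\|_{L^2(I_j)}\lesssim2^{-j/2}\big(\|\phi\|_{Z_0}\|\tP_\mu\psi\|_{E_1^0}+\|\tP_\mu\phi\|_{E_0^0}\|\psi\|_{Z_1}\big).
$$
By Minkowski's inequality, $\sum\mu^{2N}\|\tP_\mu\psi\|_{E_1^0}^2\lesssim\|\psi\|_{E_1^N}^2$, and likewise for $\phi$. The Cauchy--Schwarz inequality in time finishes the proof.
\end{proof}

To use \eqref{eq:nullV} we must also handle $\Gamma\phi$ and $S\phi$ with no derivative in front.

\begin{lemma}\label{lem:conformal}
Let $0<\theta<1$. For $j\ge0$,
\begin{multline*}
\big\|(|\Gamma\phi|+|S\phi|)\,|D_1\psi|\big\|_{L^1L^2(I_j)}
\lesssim\|\psi\|_{Z_1}\Big(2^{j\theta}\big(\|\phi(0)\|+\|\la x\ra\del\phi(0)\|\big)\\
+\sum_{k\le j}2^{(j-k)\theta}\|\la t+|x|\ra\Box_0\phi\|_{L^1L^2(I_k)}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{eq:duhamel} it suffices to consider a free wave $\phi$ with data $(\phi_0,\phi_1)$ at a time $s\in[0,2^j]$, and to bound the left side by
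$$
C(2^j/\la s\ra)^\theta M\|\psi\|_{Z_1},\qquad M=\|\phi_0\|+\|\la s+|x|\ra(\nabla\phi_0,\phi_1)\| .
$$
A free wave with data $(f_0,\del_af_a)$ at time $s$ is a sum of two terms $e^{\pm it|\nabla|}f_\pm$ with $\|f_\pm\|\lesssim\sum_\alpha\|f_\alpha\|$. The following free waves have data of this form at time $s$, with $\sum_\alpha\|f_\alpha\|\lesssim M$:
\begin{align*}
\del_t\phi:&\quad(\phi_1,\ \Delta\phi_0),\qquad\qquad \del_a\phi:\quad(\del_a\phi_0,\ \del_a\phi_1),\\
L_a\phi:&\quad\big(x_a\phi_1+s\del_a\phi_0,\ \del_b(x_a\del_b\phi_0)+s\del_a\phi_1\big),\\
\Omega_{12}\phi:&\quad\big(\Omega_{12}\phi_0,\ \del_2(x_1\phi_1)-\del_1(x_2\phi_1)\big),\\
S\phi+\phi:&\quad\big(s\phi_1+x_a\del_a\phi_0+\phi_0,\ s\Delta\phi_0+\del_a(x_a\phi_1)\big).
\end{align*}
Their products with $D_1\psi$ are therefore bounded by $CM\|\psi\|_{Z_1}$, by \eqref{eq:holder} and the inhomogeneous form of \eqref{eq:K}. The same holds for $\cos((t-s)|\nabla|)\phi_0$.

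It remains to treat $|\nabla|^{-1}\sin((t-s)|\nabla|)\phi_1$. The fractional Hardy inequality in $\RR^2$ gives
$$
M':=\||\xi|^{\theta-1}\widehat\phi_1\|\lesssim\||x|^{1-\theta}\phi_1\|\lesssim\la s\ra^{-\theta}M .
$$
The part with $|\xi|\ge2^{-j}$ is a sum of terms $e^{\pm it|\nabla|}f_\pm$ with $\|f_\pm\|\lesssim2^{j\theta}M'$, and is handled as above. For $t\in I_j$, the part with $|\xi|<2^{-j}$ is bounded pointwise by
$$
C2^j\|\widehat\phi_1\|_{L^1(|\xi|<2^{-j})}\lesssim2^{j(\theta-1)}M' .
$$
Since $\|D_1\psi\|_{L^1L^2(I_j)}\lesssim2^j\|\psi\|_{Z_1}$, this part also contributes at most $C2^{j\theta}M'\|\psi\|_{Z_1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The bootstrap assumption}

We may decrease $\delta$, so we assume that
\begin{equation}\label{eq:delta}
\delta<\sigma/N,\qquad\delta<\sigma(1-3/N)-\nu .
\end{equation}
Let $(u,v)$ be the maximal solution, and put $F=\QQ(u,v)$. Both $\Box_0u$ and $\Box_1v$ are constant linear combinations of the components of $F$.

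By \eqref{eq:small} and interpolation between $L^2$ and $H^N$,
$$
\|\varphi_R(0,\cdot)W(0)\|_{H^3}\lesssim\eps R^{-\sigma(1-3/N)}.
$$
Summing in $R$ gives $\|W(0)\|_{H^{3,\nu}}\lesssim\eps$. Since $N\ge7$, the function $W$ and its first three spatial derivatives are bounded on each slab $[0,T]\times\RR^2$ with $T<T_*$. The energy estimate with truncated weights then shows that $W$, and hence $F$, is bounded in $H^{3,\nu}$ on $[0,T]$. Consequently $\|u\|_{Z_0(T)}+\|v\|_{Z_1(T)}$ is finite and continuous in $T\in[0,T_*)$, and it is $O(\eps)$ at $T=0$.

Assume that for some $T<T_*$
\begin{equation}\label{eq:boot}
\|u\|_{Z_0(T)}+\|v\|_{Z_1(T)}\le C_1\eps .
\end{equation}
The constant $C_1$ will be chosen large, and then $\eps_0$ so that $C_1\eps_0$ is small. The implicit constants below do not depend on $C_1,\eps,T$ or $R$.

\subsection{Estimates for the nonlinearities}

\begin{lemma}\label{lem:top}
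For $0\le t\le T$ we have $\|F\|_{L^1([0,t];H^N)}\lesssim C_1\eps^2\la t\ra^\delta$.
\end{lemma}

\begin{proof}
Let $a_j=\|F\|_{L^1(I_j;H^N)}$. Apply \eqref{eq:C} on the interval $[0,\min(2^j,T)]$. By \eqref{eq:boot} we get
$$
a_j\lesssim C_1\eps\Big(\eps+\sum_{k\le j}a_k\Big).
$$
Lemma \ref{lem:gronwall} gives $a_j\lesssim C_1\eps^22^{j\delta}$, and we sum in $j$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $R\ge1$ and $\KK_R=\{(t,x):0\le t\le T,\ t+|x|\le R\}$. Then
$$
\|\mathbf 1_{\KK_R}\la t+|x|\ra F\|_{L^1_tL^2_x}\lesssim C_1\eps^2R^{1-\sigma+\delta}.
$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ on the unit disc. Let $\phi$ be $u$ or $\Gamma u$ with $m=0$, or let $\phi=\Gamma v$ with $m=1$. Define $[\phi]$ by
$$
\Box_m[\phi]=\mathbf 1_{\KK_R}\Box_m\phi,\qquad([\phi],\del_t[\phi])(0)=\chi(x/R)\,(\phi,\del_t\phi)(0).
$$
By finite speed of propagation, $[\phi]=\phi$ in $\KK_R$.

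At $t=0$ we use the equations to express $\del_t^2u$ and $\del_t^2v$. As $|W(0)|\lesssim1$, this gives
$$
|\Gamma u|+|D_0\Gamma u|+|D_1\Gamma v|\lesssim\la x\ra(|W|+|\nabla W|)\qquad\text{at }t=0 .
$$
It now follows from \eqref{eq:small} that
\begin{equation}\label{eq:cutdata}
\|D_0[\Gamma u](0)\|+\|D_1[\Gamma v](0)\|+\|[u](0)\|+\|\la x\ra\del[u](0)\|\lesssim\eps R^{1-\sigma}.
\end{equation}
Define the finite quantities
$$
a_j=\big\|\mathbf 1_{\KK_R}\big(\la t+|x|\ra|F|+|\Gamma F|\big)\big\|_{L^1L^2(I_j)},
$$
and let $T_j=\min(2^j,T)$. Since $\Gamma$ commutes with $\Box_m$,
\begin{equation}\label{eq:cutE}
\|[\Gamma u]\|_{E_0^0(T_j)}+\|[\Gamma v]\|_{E_1^0(T_j)}\lesssim\eps R^{1-\sigma}+\sum_{k\le j}a_k .
\end{equation}
Moreover,
\begin{equation}\label{eq:cutS}
\|\la t+|x|\ra\Box_0[u]\|_{L^1L^2(I_k)}\lesssim a_k .
\end{equation}

By \eqref{eq:comm} and \eqref{eq:nullV}, inside $\KK_R$ we have
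\begin{multline*}
\la t+|x|\ra|F|+|\Gamma F|\lesssim
\sum_\Gamma\Big(|\QQ(u,[\Gamma v])|+|[\Gamma v]|\,|\del u|+|\QQ([\Gamma u],v)|\Big)\\
+\big(|\Gamma[u]|+|S[u]|\big)|\del v| .
\end{multline*}
We estimate the right side in $L^1L^2(I_j)$, using \eqref{eq:boot} for the factors $u$ and $v$ that are not in brackets. For the terms in the sum we use \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:holder} and \eqref{eq:cutE}. For the last term we use Lemma \ref{lem:conformal} with $\theta=\delta/2$, together with \eqref{eq:cutdata} and \eqref{eq:cutS}. We arrive at
$$
a_j\lesssim C_1\eps\Big(2^{j\delta/2}\eps R^{1-\sigma}+\sum_{k\le j}2^{(j-k)\delta/2}a_k\Big).
$$
Lemma \ref{lem:gronwall} gives $a_j\lesssim C_1\eps^2R^{1-\sigma}2^{j\delta}$. Since $a_j=0$ when $2^{j-1}>R$, summation in $j$ completes the proof.
\end{proof}

\subsection{The global existence result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
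The cutoff $\varphi_R$ has uniformly bounded spatial derivatives of each order. On its support we have $t+|x|\le2R$ and $\la t+|x|\ra\sim R$. Lemmas \ref{lem:weight} and \ref{lem:top} thus give
$$
\|\varphi_RF\|_{L^1([0,T];L^2)}\lesssim C_1\eps^2R^{-\sigma+\delta},\qquad
\|\varphi_RF\|_{L^1([0,T];H^N)}\lesssim C_1\eps^2R^{\delta}.
$$
By interpolation in $x$ and H\"older's inequality in $t$,
\begin{equation}\label{eq:final}
\|\varphi_RF\|_{L^1([0,T];H^k)}\lesssim C_1\eps^2R^{-\sigma(1-k/N)+\delta},\qquad0\le k\le N .
\end{equation}
Take $k=3$, multiply by $R^\nu$, and sum over dyadic $R\ge1$. The sum converges by \eqref{eq:delta}, and we obtain
$$
\|u\|_{Z_0(T)}+\|v\|_{Z_1(T)}\le C(\eps+C_1\eps^2).
$$
For $C_1$ large and $\eps_0$ small, the right side is at most $C_1\eps/2$. By continuity, \eqref{eq:boot} holds for every $T<T_*$. From now on $C_1$ is absorbed in the implicit constants.

Lemma \ref{lem:top} and the energy inequality give $\|W(t)\|_{H^N}\lesssim\eps\la t\ra^\delta$, so $T_*=\infty$. Summing \eqref{eq:final} with $k=N-1$ and with $k=0$, and using \eqref{eq:delta}, we find
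$$
\int_0^\infty\|F\|_{H^{N-1}}\,ds\lesssim\eps^2,\qquad\int_t^\infty\|F\|\,ds\lesssim\eps^2\la t\ra^{-\sigma+\delta}.
$$
This proves \eqref{eq:energy}. It also proves \eqref{eq:scatter}, if we define $u^+$ and $v^+$ by
$$
\del u^+=\del u^{\rm in}+\int_0^\infty\del u^s\,ds,\qquad v^+=v^{\rm in}+\int_0^\infty v^s\,ds .
$$

The bound for $v$ in \eqref{eq:decay} follows from \eqref{eq:boot} and the last assertion of Proposition \ref{prop:inhom}. For $u$, apply \eqref{eq:Wpt} to each free wave in \eqref{eq:duhamel} and use \eqref{eq:transfer}. This is allowed because $\la x\ra^{-1/2}u_0\in L^2$ by \eqref{eq:small}, and $u^s(0)\in L^2$ for every $s$.
\end{proof}

\section{Proof of the instability theorem}\label{sec:sharp}

\subsection{Construction of the data}

Let $A^{\alpha\beta}=P_2^{\alpha\beta}-P_2^{\beta\alpha}$, which is not the zero matrix. Then
$$
\NN_2(x_2,v)=b^\beta\del_\beta v,\qquad(b^0,b^1,b^2)=(A^{20},A^{21},c_2).
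$$
Spatial rotations preserve the form of the system. If the new $x_2$-axis has direction $n$, the new value of $b^0-b^1$ is $A^{a0}n_a-A^{21}$, and this is nonzero for some unit vector $n$. Replacing $u$ by $-u$ changes the sign of $\NN_2$ and leaves the first equation unchanged. We may therefore assume that
$$
\kappa:=\tfrac12(b^0-b^1)>0 .
$$
Put
\begin{equation}\label{eq:ell}
\ell=-\tfrac12b_\alpha x^\alpha=\kappa t+\tfrac12b^1(t-x_1)-\tfrac12b^2x_2 .
\end{equation}

For a large parameter $T$, set
$$
\lambda=T^4,\qquad\gamma=\frac{4N\log T}{\kappa T},\qquad\eta=T^{-4N-2},\qquad\text{so that}\qquad\eta\,e^{\gamma\kappa T}=T^{-2}.
$$
Fix $h\in C_c^\infty(-2,2)$ with $h=1$ on $[-3/2,3/2]$, and $\chi\in C_c^\infty(\RR)$ with $\chi=1$ on $[-3,3]$. Fix also a nonzero real function $\vartheta\in C_c^\infty(\{|x|<1\})$. Define
$$
\bar u=\gamma x_2h(t-x_1),\qquad\bar w=\eta\lambda^{-3}\cos(\lambda(x_1-t))\,\vartheta(x_1-t,x_2).
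$$
Then $\Box\bar u=0$. Let $\mathcal D_T$ be the Cauchy data at $t=0$ of the pair
$$
\big(\chi(x_2/\sqrt T)\,\bar u,\ e^{\gamma\ell}\bar w\big).
$$
These data are smooth and are supported in $|x_1|\le2$, $|x_2|\lesssim\sqrt T$. In $H^{N+1}\times H^N$, the wave part has size $O(\gamma T^{3/4})$ and the Klein-Gordon part has size $O(\eta\lambda^{N-2})=O(T^{-10})$. Hence, with $e_1=(1,0)$,
\begin{equation}\label{eq:block}
\big\|\mathcal D_T(\cdot-\sqrt T e_1)\big\|_{(H^{N+1,\sigma}\times H^{N,\sigma})^2}\lesssim T^{\sigma/2-1/4}\log T .
\end{equation}
The right side tends to zero as $T\to\infty$, because $\sigma<1/2$.

\subsection{Growth of the Klein-Gordon component}

Consider the truncated backward cone $\CC$ whose slices are the discs
$$
\CC_t=\{x:|x-Te_1|\le T+1-t\},\qquad0\le t\le T .
$$

\begin{proposition}\label{prop:growth}
Let $T$ be large. If $(u,v)$ is a smooth solution of \eqref{eq:model} in $\CC$ whose data agree with $\mathcal D_T$ on $\CC_0$, then
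$$
\|(\del_tv,v)(T)\|_{H^3(\CC_T)}\gtrsim T^2 .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to constant coefficients.} If $x\in\CC_0$ and $|x_1|\le2$, then $x_2^2\le(T+1)^2-(T-2)^2\le6T$, so $\chi(x_2/\sqrt T)=1$. Thus $\phi=u-\bar u$ has zero data on $\CC_0$.

The equation for $v$ is linear and homogeneous in $v$, and the data of $v$ on $\CC_0$ are supported in the unit disc. So, within $\CC$, the function $v$ is supported in $|x|\le t+1$. At points of $\CC$ with $|x|\le t+1$ we have
$$
|t-x_1|\le1,\qquad|x_2|\le2\sqrt T .
$$
On the support of $v$ it follows that $\del\bar u=\gamma\,\del x_2$. By \eqref{eq:ell} and $\gamma\sqrt T\le1$, we also have $e^{\gamma\ell}\sim e^{\gamma\kappa t}$ there.

Let $w=e^{-\gamma\ell}v$ and $M^2=1+\gamma^2b^\alpha b_\alpha/4$, so that $M\sim1$. Since $\del^\alpha\ell=-b^\alpha/2$, this substitution removes the term $\gamma b^\beta\del_\beta v$ from the second equation. In $\CC$ we obtain
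\begin{equation}\label{eq:reduced}
\begin{aligned}
-\Box\phi&=\gamma\NN_1(x_2,v)+\NN_1(\phi,v),\\
(-\Box+M^2)w&=e^{-\gamma\ell}\NN_2(\phi,v),
\end{aligned}
\end{equation}
and $w$ has the same data as $\bar w$ on $\CC_0$.

\emph{Step 2: comparison with $\bar w$.} The operator $\del_t^2-\del_1^2$ annihilates $\bar w$. Therefore
$$
\|D_1\bar w\|_{H^2}\lesssim\eta,\qquad\|(-\Box+M^2)\bar w\|_{H^2}\lesssim\eta/\lambda .
$$
Set
$$
X(t)=\|D_1(w-\bar w)(t)\|_{H^2(\CC_t)},\qquad Y(t)=\|\del\phi(t)\|_{H^2(\CC_t)},
$$
so that $X(0)=Y(0)=0$. From $e^{-\gamma\ell}\del v=\del w+\gamma w\,\del\ell$ and Step 1,
$$
\|e^{-\gamma\ell}\del v\|_{H^2(\CC_t)}\lesssim\eta+X,\qquad\|\del v\|_{H^2(\CC_t)}\lesssim e^{\gamma\kappa t}(\eta+X).
$$
The discs $\CC_t$ have radius at least one, so $H^2(\CC_t)$ is an algebra with a uniform constant. The energy inequality in the backward cone, applied to \eqref{eq:reduced}, gives
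$$
X(t)\lesssim\int_0^t\big(Y(\eta+X)+\eta/\lambda\big)\,ds,\qquad
Y(t)\lesssim\int_0^t(\gamma+Y)\,e^{\gamma\kappa s}(\eta+X)\,ds .
$$
As long as $X\le\eta$ and $Y\le\gamma$, the second inequality yields $Y\lesssim\eta e^{\gamma\kappa T}=T^{-2}$, and the first then yields $X\lesssim\eta/T$. For large $T$ these bounds improve on both assumptions. By continuity, $X(T)\lesssim\eta/T$.

\emph{Step 3: the lower bound.} Let $g(x)=\vartheta(x-Te_1)$, which is supported in the interior of $\CC_T$, and let
$$
J=\int\del_1^2\del_tw(T,x)\,\sin(\lambda(x_1-T))\,g(x)\,dx .
$$
We have $\del_1^2\del_t\bar w(T)=-\eta\sin(\lambda(x_1-T))g+O(\eta/\lambda)$. By Step 2,
$$
J=-\eta\int\sin^2(\lambda(x_1-T))\,g^2\,dx+O(\eta/T),
$$
so $|J|\gtrsim\eta$. On the other hand, one integration by parts in $x_1$ gives
$$
|J|\lesssim\lambda^{-1}\|\del_tw(T)\|_{H^3(\CC_T)}\lesssim\lambda^{-1}e^{-\gamma\kappa T}\|(\del_tv,v)(T)\|_{H^3(\CC_T)} .
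$$
Since $\lambda\eta e^{\gamma\kappa T}=T^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
After translation by $\sqrt Te_1$, both the support of $\mathcal D_T$ and the disc $\CC_0$ lie in the strip
$$
\sqrt T-2\le x_1\le\sqrt T+2T+2 .
$$
Choose $T_n\to\infty$, $n\ge1$, so rapidly that the corresponding strips are disjoint and that the norm in \eqref{eq:block} is at most $2^{-n-1}\eps$ for $T=T_n$. The data
$$
\sum_{n\ge1}\mathcal D_{T_n}(\cdot-\sqrt{T_n}\,e_1)
$$
are smooth, because the sum is locally finite, and they satisfy the required smallness condition.

If $T_*<\infty$, then $\|W(t)\|_{H^3}$ is unbounded by the local theory. If $T_*=\infty$, Proposition \ref{prop:growth} applies in each translated cone and gives $\|W(T_n)\|_{H^3}\gtrsim T_n^2$. In both cases the theorem is proved.
\end{proof}

\end{document}
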